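\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,total={16cm,23.5cm},top=3cm,left=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}

\begin{document}
\title[Groups interpretable in vector spaces with a form]{A classification of groups interpretable in vector spaces with a bilinear form}
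\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the groups interpretable in an infinite-dimensional vector space with a nondegenerate alternating bilinear form, or a nondegenerate quadratic form of infinite Witt index. The field of scalars is arbitrary, of any characteristic, and may carry additional structure. Positive-definite forms over real closed fields are covered too. Every such group is obtained by gluing an explicit Heisenberg group to a group interpretable in the field, and all definable homomorphisms can be read off from this description. This strengthens Dobrowolski's theorem that, over an algebraically closed field of characteristic different from 2, definable groups are (algebraic-by-abelian)-by-algebraic.

For generic multilinear forms, we prove that every interpretable group has a definable normal subgroup of nilpotency class at most 2 with quotient interpretable in the field, and that alternating forms of higher arity give only groups already visible with finitely many bilinear forms. An example over $\mathbb{Q}(t)$ shows that the assumption on the Witt index cannot be dropped.
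\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A vector space $V$ with a bilinear form produces groups in two evident ways. Linear groups over the field of scalars act on the powers of $V$, which gives semidirect products. The form is a cocycle, which gives Heisenberg groups. We show that one construction combining the two accounts for every interpretable group.

The model theory of these structures goes back to Granger \cite{Gr}. Let $T_\infty$ denote the theory of an infinite-dimensional space with a nondegenerate symmetric or alternating bilinear form over an algebraically closed field of characteristic different from 2. Let $T_\infty^{RCF}$ denote its analogue for alternating or positive-definite forms over a real closed field. Answering a question of Granger, Dobrowolski proved the following.

\begin{fact}\cite[Section 7]{Do}\label{fact_do}
Groups definable in $T_\infty$ are (algebraic-by-abelian)-by-algebraic, and groups definable in $T_\infty^{RCF}$ are (semialgebraic-by-abelian)-by-semialgebraic. In both theories, definable fields are definably isomorphic to fields definable in the scalars.
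\end{fact}

This is the closest earlier result, and we know of no later strengthening of it. Over finite fields, related statements belong to the theory of smoothly approximable structures \cite[Chapter 6]{ChHr} and of supersimple $\omega$-categorical groups \cite{EW}. Recent work over other infinite fields has concerned quantifier elimination and classification-theoretic properties. See \cite{ACT,Bo,CH2} for bilinear forms, \cite{KR} for quadratic forms in characteristic 2, and \cite{CH3} for multilinear forms.

Fact \ref{fact_do} does not say which extensions occur. Its proof uses a dimension built from Morley rank or $o$-minimal dimension, so it depends on the field. It also treats definable groups rather than interpretable ones, and these theories do not eliminate imaginaries.

Our main result, Theorem \ref{thm_class}, removes these three limitations. It applies to alternating forms and to quadratic forms of infinite Witt index over any field $K$, with any additional structure, and to positive-definite forms over real closed fields. In characteristic different from 2 it says that every interpretable group is definably isomorphic to a group $W^d\times H$ with multiplication
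\begin{equation}\label{eq_law}
(x,h)(y,k)=\Big(x+y',\ \partial\big(\tfrac12([x,y']-[y',x])\big)\,hk\Big),\qquad y'=\rho(h)y.
\end{equation}
Here $W$ is the orthogonal complement of the parameters, $[x,y]$ is the matrix $([x_i,y_j])_{i,j}$, the group $H$ is interpretable in the field, $\rho$ is a representation of $H$ on $K^d$, and $\partial$ is an equivariant homomorphism from the symmetric or alternating matrices to $\ker\rho$. Conversely, all such data give interpretable groups, and the data are unique up to isomorphism once the parameters are fixed. The theorem is stated in a form which is valid in characteristic 2 as well. It follows that all groups interpretable in $T_\infty$ or $T_\infty^{RCF}$ are definably isomorphic to definable ones.

We also treat generic $n$-linear forms, which include the nondegenerate alternating forms of Chernikov and Hempel \cite{CH3}. For all of them we prove the analogue of Fact \ref{fact_do} for interpretable groups, with the bottom layer central in the middle one (Theorem \ref{thm_nil}). For alternating forms we show that every interpretable group can be defined using only finitely many bilinear forms (Theorem \ref{thm_multi}). For symmetric forms of arity at least 3, and symmetric non-alternating bilinear forms in characteristic 2, we obtain no normal form.

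No dimension theory is used. Each imaginary has a least finite-dimensional support in $V$. On a group, the support behaves like a norm whose values are subspaces. The functions which are Lipschitz for this norm form a finite-dimensional vector space, and translating them gives a canonical affine representation of the group. Three familiar devices enter the proofs: the deduction of weak elimination of imaginaries from amalgamation, the extension of a generically defined homomorphism as in Weil's work \cite{We}, and Baer's trick of using division by 2 to linearise a group of class 2.

Section \ref{prel} fixes the setting. Least supports are constructed in Section \ref{sec_supp}, and the affine representation in Section \ref{sec_aff}. In Section \ref{sec_cent} we identify the universal central extension that is needed. Section \ref{sec_gps} contains the classification and its consequences. In Section \ref{sec_aniso} we show that, for an anisotropic form over $\mathbb{Q}(t)$, an interpretable group need not even have a series as in Fact \ref{fact_do}.

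\section{Preliminaries}\label{prel}

\subsection{Forms}
Let $K$ be a field and let $\K$ be any expansion of $(K,+,\cdot)$. By a \emph{form} $\omega$ on a $K$-vector space we mean an alternating $n$-linear form, a symmetric $n$-linear form (with $n\geq2$), or a quadratic form $Q$. A form is \emph{classical} if it is alternating bilinear or quadratic. We then write $[v,w]$ for $\omega(v,w)$ or for $Q(v+w)-Q(v)-Q(w)$, respectively. In characteristic different from 2, a symmetric bilinear form is identified with the quadratic form $\frac12[v,v]$.

The \emph{coefficients} of a form in an ordered basis $(b_i)$ are the values $\omega(b_{i_1},\dots,b_{i_n})$, with $i_1<\dots<i_n$ in the alternating case and $i_1\leq\dots\leq i_n$ in the symmetric case. For a quadratic form they are the $Q(b_i)$ and the $[b_i,b_j]$ with $i<j$. The coefficients determine the form and can be prescribed freely.

\begin{definition}\label{def_gen}
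A form $\omega$ on $V$ is \emph{generic} if, for every finite-dimensional $U\leq V$, every finite-dimensional space $U'\supseteq U$ with a form of the same kind extending $\omega|_U$ embeds isometrically into $V$ over $U$.
\end{definition}

Until the end of Section \ref{sec_gps} we work in a two-sorted structure $\M=(V,\K,\omega)$, with $V$ infinite-dimensional, in one of two cases.
\begin{itemize}
\item The \emph{generic case}: $\omega$ is generic and $\K$ is arbitrary.
\item The \emph{definite case}: $\omega$ is a positive-definite quadratic form and $\K$ is a definably complete expansion of an ordered field, for instance an $o$-minimal one.
\end{itemize}
Definable completeness means that nonempty bounded definable subsets of $K$ have suprema. It implies that $K$ is real closed and that intervals are definably connected \cite{Mi}. By Gram--Schmidt, the extension property of Definition \ref{def_gen} holds in the definite case for positive-definite $U'$.

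\begin{remark}\label{rem_cases}
To check genericity it suffices to consider $\dim U'/U=1$.

(1) Let $\omega$ be alternating and nondegenerate, meaning that $\omega(t,\cdot)\neq0$ for all nonzero $t\in\bigwedge^{n-1}V$. Then $V\to(\bigwedge^{n-1}U)^*$ is onto and has infinite-dimensional fibres, so $\omega$ is generic.

(2) Let $Q$ have nondegenerate $[\,,]$ and infinite Witt index, i.e.\ let $Q$ vanish on subspaces of every finite dimension. Then $Q$ is generic. Indeed, enlarge $U$ to a nondegenerate $U_1$, choose a vector in $U_1$ with the required pairings, and correct its $Q$-value by adding a nonzero vector from a hyperbolic plane in $U_1^\perp$. The Witt index is automatically infinite over algebraically closed, finite and $p$-adic fields.

In particular, all models of $T_\infty$ and $T_\infty^{RCF}$ are covered.
\end{remark}

For an alternating or quadratic form and a finite-dimensional $A\leq V$, let $A^\perp$ be the set of $v$ with $\omega(a_1,\dots,a_{n-1},v)=0$ for all $a_i\in A$ (respectively, $[a,v]=0$ for all $a\in A$). Call $A$ \emph{nondegenerate} if $A\cap A^\perp=0$. Every finite-dimensional subspace lies in a nondegenerate one. In the generic case, adjoin to each basis vector $a$ new vectors $a^1,\dots,a^{n-1}$ with $\omega(a,a^1,\dots,a^{n-1})=1$ (respectively, one new vector with $[a,a^1]=1$), and let the other new coefficients be zero.

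\subsection{Definable sets and isometries}
Parameters from $K$ are always allowed. For a finite-dimensional $A\leq V$, \emph{over $A$} means with parameters from $A\cup K$. A subset of an interpretable set, or a map between such sets, is called definable if its pullback is.

Our final results concern finitely many formulas at a time, and their conclusions are witnessed by definable objects. So we may, and do, assume that the language and $\M$ are countable. By back-and-forth, every isometry between finite-dimensional subspaces then extends to an isometry of $V$ onto itself. We regard such isometries as automorphisms of $\M$ which are the identity on $K$. Let $\Gamma_U$ be the group of those that fix $U$ pointwise.

\begin{lemma}\label{lem_move}
If $U_0\leq U\cap U'$, with $U,U'$ finite-dimensional, then $\gamma U\cap U'=U_0$ for some $\gamma\in\Gamma_{U_0}$.
\end{lemma}
\begin{proof}
In the generic case, amalgamate a copy of $U$ with $U'$ over $U_0$, letting the remaining coefficients be zero. In the definite case, move $U\cap U_0^\perp$ into $(U')^\perp$.
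\end{proof}

For a finite tuple $v$ of vectors, let $\inv(v)$ be the tuple of scalars consisting of the reduced echelon matrix of the linear relations among the $v_i$ (padded by zero rows) and the values of $\omega$ on the $v_i$ (including the $[v_i,v_j]$ in the quadratic case). Thus $\inv$ is definable, and $\inv(v)=\inv(v')$ if and only if some isometry sends $v$ to $v'$. The next lemma is a version of the quantifier elimination of \cite{Gr,ACT,CH3,KR}.

\begin{lemma}\label{lem_qe}
Every formula $\varphi(v,c)$ without vector parameters, in vector variables $v$ and scalar variables $c$, is equivalent in $\M$ to $\psi(\inv(v),c)$ for some formula $\psi$ of $\K$.
\end{lemma}
\begin{proof}
Scalar terms are $\K$-definable functions of $\inv(v)$ and $c$, and vector terms are linear combinations of $v$ with such functions as coefficients. This settles atomic formulas. Connectives and scalar quantifiers cause no difficulty. For a vector quantifier, note that by the extension property $\{\inv(v,w):w\in V\}$ consists of the invariants of all abstract extensions of $\Lin(v)$ generated by one vector (positive-definite ones, in the definite case). This set is $\K$-definable uniformly in $\inv(v)$.
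\end{proof}

In particular, every definable relation on a set interpretable in $\K$ is definable in $\K$. We call an interpretable set \emph{internal} if it is in definable bijection with a set interpretable in $\K$. So an internal group or ring is definably isomorphic to one interpretable in $\K$.

\begin{corollary}\label{cor_fix}
Let $X$ be interpretable over $A$.\\
(1) Each $\Gamma_A$-orbit in $X$ is definable over $A$. So is the relation ``$\Gamma_{A+\Lin(u)}$ fixes $e$'' between $k$-tuples of vectors $u$ and elements $e\in X$, for each $k$.\\
(2) The set of $\Gamma_A$-fixed points of $X$ is internal, via a bijection definable over $A$.
\end{corollary}
\begin{proof}
Let $a$ be a basis of $A$ and let $e$ be the class of $(v,c)$. The orbit of $e$ under $\Gamma_{A+\Lin(u)}$ consists of the classes of the $(v',c)$ with $\inv(a,u,v')=\inv(a,u,v)$. This gives (1). A fixed point $e$ is determined by $(\inv(a,v),c)$. So the set of fixed points is the image of a definable set of tuples of scalars under a map definable over $A$, and (2) follows from Lemma \ref{lem_qe}.
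\end{proof}

\section{Supports}\label{sec_supp}

Fix a finite-dimensional $A\leq V$, and put $\Gamma=\Gamma_A$ and $\bar V=V/A$. Let $X$ be interpretable over $A$. A finite-dimensional $U$ with $A\leq U\leq V$ \emph{supports} $e\in X$ if $\Gamma_U$ fixes $e$. For example, $A+\Lin(v)$ supports the class of $(v,c)$.

\begin{proposition}\label{prop_supp}
Every $e\in X$ has a least support.
\end{proposition}
\begin{proof}
\textbf{The generic case.} Let $U_1$ and $U_2$ support $e$. We show that $U_0=U_1\cap U_2$ does too. Let $u$ be a basis of $U_1$ over $U_0$, and let $\gamma\in\Gamma_{U_0}$.

Suppose first that $\gamma U_1\cap U_1=U_0$. Adjoin to $U_1+U_2$ a tuple $y$ of new basis vectors, of the same length as $u$. We extend the form so that $y\mapsto\gamma u$ is an isometry over $U_1$, and $y\mapsto u$ is an isometry over $U_2$. To do this, extend a basis of $U_0$ to bases of $U_1$ and $U_2$. The only new coefficients prescribed twice are those involving just $y$ and the basis of $U_0$, and there the two prescriptions agree because $\gamma\in\Gamma_{U_0}$. By genericity we may take $y$ in $V$. So there are $\gamma_i\in\Gamma_{U_i}$ with $\gamma_2u=y$ and $\gamma_1y=\gamma u$. Then $\gamma^{-1}\gamma_1\gamma_2\in\Gamma_{U_1}$, whence $\gamma e=e$.

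For arbitrary $\gamma$, choose $\delta\in\Gamma_{U_0}$ with $\delta U_1\cap(U_1+\gamma^{-1}U_1)=U_0$. The previous paragraph applies to $\delta$ and to $\gamma\delta$, so again $\gamma e=e$.

\textbf{The definite case.} Let $U$ be a support of least dimension, and suppose that $U\not\subseteq U'$ for another support $U'$. Choose $y\perp U'$ with $y\not\perp U$ and $[y,y]=1$. Put $U_0=U\cap y^\perp$, which contains $A$. Let $S$ be the unit sphere of $U_0^\perp$, choose $u\in S\cap U$, and put $\varepsilon=[u,y]^2>0$. Let $\Lambda$ be the stabiliser of $e$ in $\Gamma_{U_0}$.

Take a nonzero $z\perp U+U'+Ky$. The rotations $r$ of the plane $\Lin(y,z)$ fix $U'$ and $U_0$ pointwise, so they lie in $\Lambda$. If $r$ has cosine $c$, then $[ru,u]=1-(1-c)\varepsilon$. Moreover, $\Gamma_U\leq\Lambda$ is transitive on each level set of $[\,\cdot\,,u]$ in $S$. Hence the orbit $\Lambda u$ contains all $x\in S$ with $[x,u]\geq1-\varepsilon$. Translating by $\Lambda$, we see that if $x\in\Lambda u$, $x'\in S$ and $[x,x']\geq1-\varepsilon$, then $x'\in\Lambda u$. So $\Lambda u$ is open and closed in $S$.

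It is also definable, since $x\in\Lambda u$ if and only if $(x,e)$ lies in the $\Gamma_{U_0}$-orbit of $(u,e)$. Circles are definably connected, so $\Lambda u=S$. As $\Lambda$ contains the stabiliser $\Gamma_U$ of $u$ in $\Gamma_{U_0}$, we get $\Lambda=\Gamma_{U_0}$. Thus $U_0$ is a smaller support, a contradiction.
\end{proof}

We write $s(e)\leq\bar V$ for the image of the least support of $e$. Then $s(\gamma e)=\gamma s(e)$ for $\gamma\in\Gamma$, and $s(e)=0$ if and only if $\Gamma$ fixes $e$. If $X$ is a quotient of a subset of $V^k\times K^l$, then $\dim s(e)\leq k$. So, by Corollary \ref{cor_fix}(1), the relation $w\in s(e)$ is definable over $A$.

\section{The affine representation of an interpretable group}\label{sec_aff}

Let $G$ be a group interpretable over $A$. The group $\Gamma$ acts on $G$ by automorphisms, so
\begin{equation}\label{eq_norm}
s(1)=0,\qquad s(g^{-1})=s(g),\qquad s(gh)\subseteq s(g)+s(h).
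\end{equation}
Put $d=\max_{g\in G}\dim s(g)$ and $G^*=\{g\in G:\dim s(g)=d\}$. By Lemma \ref{lem_move}, for every finite-dimensional $S\leq\bar V$ there is $y\in G^*$ with $s(y)\cap S=0$. Elements of $\bar V^d$ are written as columns, so that matrices act on the left.

\begin{theorem}\label{thm_aff}
There are a homomorphism $\rho:G\to\GL_d(K)$ and a map $\pi:G\to\bar V^d$, both definable over $A$, such that for all $g,h\in G$ and $\gamma\in\Gamma$:\\
(1) $\pi(gh)=\pi(g)+\rho(g)\pi(h)$;\\
(2) the entries of $\pi(g)$ span $s(g)$;\\
(3) $\pi(\gamma g)=\gamma\pi(g)$ and $\rho(\gamma g)=\rho(g)$.
\end{theorem}
\begin{proof}
Let $F$ be the $K$-vector space of all functions $f:G\to\bar V$ such that
$$f(1)=0\quad\text{and}\quad f(h)-f(k)\in s(h^{-1}k)\ \text{ for all }h,k\in G.$$
In particular, $f(h)\in s(h)$ for $f\in F$.

Suppose that $y\in G^*$ and $s(y)\cap s(h)=0$. By \eqref{eq_norm}, $s(y^{-1}h)$ is a subspace of $s(y)\oplus s(h)$. It projects onto both summands, because $s(y)\subseteq s(y^{-1}h)+s(h)$ and $s(h)\subseteq s(y)+s(y^{-1}h)$. Its dimension is at most $d=\dim s(y)$. Hence there is a unique linear surjection $\theta_{y,h}:s(y)\to s(h)$ with
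$$s(y^{-1}h)=\{u-\theta_{y,h}u:u\in s(y)\}.$$
It is bijective when $h\in G^*$.

\begin{claim}\label{cl1}
If $y\in G^*$ and $s(y)\cap(s(h)+s(k))=0$, then $\theta_{y,h}u-\theta_{y,k}u\in s(h^{-1}k)$ for all $u\in s(y)$. If moreover $h\in G^*$ and $s(h)\cap s(k)=0$, then $\theta_{y,k}=\theta_{h,k}\theta_{y,h}$.
\end{claim}
\begin{proof}[Proof of the claim]
Since $s(y^{-1}k)\subseteq s(y^{-1}h)+s(h^{-1}k)$, we have $u-\theta_{y,k}u=u'-\theta_{y,h}u'+w$ for some $u'\in s(y)$ and $w\in s(h^{-1}k)\subseteq s(h)+s(k)$. Comparing components in $s(y)$ gives $u=u'$, which proves the first assertion. The second follows by the definition of $\theta_{h,k}$.
\end{proof}

\begin{claim}\label{cl2}
For $x\in G^*$, evaluation at $x$ is an isomorphism $F\to s(x)$. For every $h\in G$, evaluation at $h$ maps $F$ onto $s(h)$.
\end{claim}
\begin{proof}[Proof of the claim]
Given $h$, choose $y\in G^*$ with $s(y)\cap(s(x)+s(h))=0$, and put
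$$T_{x,h}=\theta_{y,h}\,\theta_{y,x}^{-1}:s(x)\to s(h).$$
This surjection does not depend on $y$. Indeed, if $z\in G^*$ and $s(z)\cap(s(x)+s(h)+s(y))=0$, then Claim \ref{cl1} gives $\theta_{z,h}=\theta_{y,h}\theta_{z,y}$ and $\theta_{z,x}=\theta_{y,x}\theta_{z,y}$. So $z$ yields the same map as $y$, and any two choices of $y$ can be compared with a common $z$.

For $u\in s(x)$ put $f_{x,u}(h)=T_{x,h}u$. Given $h$ and $k$, we can use the same $y$ for both, so $f_{x,u}\in F$ by Claim \ref{cl1}. Clearly $f_{x,u}(x)=u$. Conversely, let $f\in F$ and let $y$ be as above. From $f(y)-f(h)\in s(y^{-1}h)$ we get $f(h)=\theta_{y,h}f(y)$, and likewise $f(x)=\theta_{y,x}f(y)$. Thus $f=f_{x,f(x)}$. Both assertions follow.
\end{proof}

The functions $f_{x,u}$ are definable over $A$ uniformly in $(x,u)$. So $F$ is interpretable over $A$, as a quotient of the set of these pairs, and $\Gamma$ acts on it by $(\gamma f)(h)=\gamma f(\gamma^{-1}h)$. For $f\in F$ and any $x\in G^*$ we have $f=f_{x,f(x)}$, so $s(f)\subseteq s(x)$. Using two elements of $G^*$ whose supports meet trivially, we get $s(f)=0$. Hence every $f\in F$ is $\Gamma$-equivariant, and is definable over $A$ by Corollary \ref{cor_fix}(1).

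Let $f_1,\dots,f_d$ be a basis of $F$, and let $\pi(g)$ be the column with entries $f_i(g)$. Then (2) holds by Claim \ref{cl2}, and $\pi$ is equivariant. For $f\in F$ and $g\in G$, the function $f^g(h)=f(gh)-f(g)$ lies in $F$, and $(f^g)^{g'}=f^{gg'}$. So the equations $f_i^g=\sum_j\rho(g)_{ij}f_j$ define a homomorphism $\rho$ satisfying (1). The entries of $\pi(h)$ are linearly independent for $h\in G^*$, so $\rho(g)$ is determined by (1). It follows that $\rho$ is definable over $A$, and hence $\Gamma$-invariant.
\end{proof}

Let $H$ be the subgroup of $\Gamma$-fixed points of $G$. It is internal by Corollary \ref{cor_fix}(2). By (1) and (2), $H=\pi^{-1}(0)$ and the fibres of $\pi$ are the cosets $gH$. Put
$$N=\ker\rho,\qquad P=C_N(N\cap H),\qquad Z=P\cap H.$$
On $N$ the map $\pi$ is a homomorphism, and
\begin{equation}\label{eq_conj}
\pi(gpg^{-1})=\rho(g)\pi(p)\qquad(g\in G,\ p\in N).
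\end{equation}

\begin{theorem}\label{thm_nil}
The subgroups $Z\leq P$ are normal in $G$ and definable over $A$, and:\\
(1) $Z$ is central in $P$, and $\pi$ induces an isomorphism of $P/Z$ onto a subgroup $\Delta$ of $\bar V^d$; in particular, $P$ is nilpotent of class at most $2$;\\
(2) $\Gamma$ fixes $Z$, $G/P$ and $\bar V^d/\Delta$ pointwise; in particular, these groups are internal.
\end{theorem}
\begin{proof}
The group $N\cap H$ is normal in $G$ by \eqref{eq_conj}. Hence so are $P$ and $Z$, and (1) is clear.

Let $g\in G$ and $\gamma\in\Gamma$. For $z\in N\cap H$ we have $\gamma(g)z\gamma(g)^{-1}=\gamma(gzg^{-1})=gzg^{-1}$. Also $\rho(\gamma g)=\rho(g)$. So $\gamma(g)g^{-1}\in P$, and $\Gamma$ fixes $G/P$ pointwise.

It follows that $\Delta$ contains $\pi(\gamma(g)g^{-1})=\gamma\pi(g)-\pi(g)$. Given $y\in\bar V^d$, choose $g\in G^*$ and $\gamma\in\Gamma$ so that the $2d$ entries of $\pi(g)$ and $\gamma\pi(g)$ are linearly independent over $\Lin(y)$. Put $b=\gamma\pi(g)-\pi(g)$. The coset $y+\Delta$ equals $y+b+\Delta$, so $s(y+\Delta)\subseteq\Lin(y)\cap\Lin(y+b)=0$.
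\end{proof}

Theorem \ref{thm_nil} already contains the statement about groups in Fact \ref{fact_do}.

\section{Central extensions}\label{sec_cent}

In this section $\omega$ is classical and $A$ is nondegenerate. We identify $\bar V$ with $W=A^\perp$. For tuples $x,y$ from $W$, let $[x,y]$ be the matrix $([x_i,y_j])_{i,j}$. A tuple is \emph{free} if its entries are linearly independent.

\begin{definition}
Let $\U_d$ be the set of pairs $(x,m)\in W^d\times\Mat_d(K)$ such that
\begin{itemize}
\item $m-m^T=[x,x]$, if $\omega$ is alternating;
\item $cmc^T=Q(cx)$ for all rows $c\in K^d$, if $\omega$ is quadratic.
\end{itemize}
It is a group under $(x,m)(y,m')=(x+y,\ m+m'+[x,y])$.
\end{definition}

Each $x\in W^d$ has exactly one lift $(x,m_x)\in\U_d$ with $m_x$ upper triangular (strictly so, in the alternating case). The kernel $\Z_d$ of the projection $\U_d\to W^d$ is central. It is the additive group of symmetric matrices if $\omega$ is alternating, and of alternating matrices if $\omega$ is quadratic. The group $\Gamma$ acts on $\U_d$ through the first coordinate. A $d'\times d$ matrix $\lambda$ induces an equivariant homomorphism
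$$\lambda_*:\U_d\to\U_{d'},\qquad\lambda_*(x,m)=(\lambda x,\lambda m\lambda^T).$$
The groups $\U_d$ are the familiar unipotent radicals of maximal parabolic subgroups of symplectic and orthogonal groups.

\begin{lemma}\label{lem_gen}
The elements $\gamma y-y$, for $y\in W^d$ and $\gamma\in\Gamma$, generate $W^d$.
\end{lemma}
\begin{proof}
Given a nonzero $w\in W$, choose $v\in W\setminus Kw$, with $[v,w]=-Q(w)$ in the quadratic case. Then $v+w=\gamma v$ for some $\gamma\in\Gamma$. Apply this in each coordinate.
\end{proof}

Call $z\in W^d$ \emph{null} if $\omega$ vanishes on $\Lin(z)$. In this case $\hat z=(z,0)$ belongs to $\U_d$.

\begin{lemma}\label{lem_dec}
Assume the generic case. Let $u=(x,m)\in\U_d$, and let $y$ be a tuple from $W$ such that $(x,y)$ is free. Then $u=\hat z\hat z'$ for some null $z,z'$ with $(z,z',y)$ free and $[z',y]=0$.
\end{lemma}
\begin{proof}
By genericity there is a null $z'\in W^d$ with $(x,y,z')$ free, $[x,z']=m$ and $[z',y]=0$. Then $u(\hat z')^{-1}=(x-z',0)$, so $z=x-z'$ is null.
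\end{proof}

\begin{lemma}\label{lem_inv}
Every homomorphism $\chi$ from $\U_d$ to a group which is constant on $\Gamma$-orbits is trivial.
\end{lemma}
\begin{proof}
In the generic case, the free null tuples form one orbit, so $\chi(\hat z)$ has the same value $t$ for all of them. If $z,z'$ are null, $(z,z')$ is free and $[z,z']=0$, then $\hat z\hat z'=\widehat{z+z'}$. So $t^2=t$, and $t=1$. By Lemma \ref{lem_dec}, $\chi$ kills all elements with free first coordinate. Every element is a quotient of two of these.

In the definite case, $\ker\chi$ contains all $\gamma(u)u^{-1}$, so it projects onto $W^d$ by Lemma \ref{lem_gen}. Thus $\chi(\U_d)=\chi(\Z_d)$ is abelian. But every element of $\Z_d$ is a commutator $(0,[x,y]-[y,x])$.
\end{proof}

\begin{proposition}\label{prop_univ}
Let $P$ be a group interpretable over $A$, and let $\pi:P\to W^d$ be a surjective homomorphism definable over $A$, with central kernel $Z$. Assume that every $\gamma\in\Gamma$ which fixes $\pi(p)$ also fixes $p$. Then there is a unique $\Gamma$-equivariant homomorphism $\eta:\U_d\to P$ with $\pi\eta(x,m)=x$, and it is definable over $A$.
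\end{proposition}
\begin{proof}
Note that $\Gamma$ fixes $Z$ pointwise. If $\eta$ and $\eta'$ are as required, then $u\mapsto\eta(u)\eta'(u)^{-1}$ is an invariant homomorphism to $Z$, which is trivial by Lemma \ref{lem_inv}. We turn to existence.

\textbf{The generic case.} Choose a free null $z_0$ and $p_0\in\pi^{-1}(z_0)$. By the assumption on $P$, the $\Gamma$-orbit of $(z_0,p_0)$ is the graph of a section $\sigma$ of $\pi$ over the free null tuples. This section is equivariant and definable over $A$. The free pairs $(z,z')$ of null tuples with $[z,z']=0$ form one orbit, so $\sigma(z)\sigma(z')\sigma(z+z')^{-1}$ takes a constant value $c\in Z$ on them. Replacing $\sigma$ by $\sigma c^{-1}$, we may assume that
\begin{equation}\label{eq_add}
\sigma(z)\sigma(z')=\sigma(z+z')\quad\text{for all such pairs.}
\end{equation}

Let $u=(x,m)$ with $x$ free. Write $u=\hat z\hat z'$ with $z,z'$ null and $(z,z')$ free, and put $\eta_0(u)=\sigma(z)\sigma(z')$. This is well defined. Indeed, any two such pairs satisfy $[z,z']=m$, so they are conjugate under some $\gamma\in\Gamma$. This $\gamma$ fixes $x=z+z'$, and hence it fixes $\sigma(z)\sigma(z')$.

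\begin{claim}\label{cl3}
If $u=(x,m)$, $v=(y,m')$ and $(x,y)$ is free, then $\eta_0(uv)=\eta_0(u)\eta_0(v)$.
\end{claim}
\begin{proof}[Proof of the claim]
First let $y$ be null, and write $u=\hat z\hat z'$ as in Lemma \ref{lem_dec}. Then $z'+y$ is null and $u\hat y=\hat z\cdot\widehat{z'+y}$. So \eqref{eq_add} gives
$$\eta_0(u\hat y)=\sigma(z)\sigma(z'+y)=\eta_0(u)\sigma(y).$$
In general, use Lemma \ref{lem_dec} to write $v=\hat z\hat z'$ with $(z,z',x)$ free. Applying the last equation twice, we get $\eta_0(uv)=\eta_0(u)\sigma(z)\sigma(z')=\eta_0(u)\eta_0(v)$.
\end{proof}

For an arbitrary $u=(x,m)$, put $\eta(u)=\eta_0(uv)\eta_0(v)^{-1}$, where the first coordinate $y$ of $v$ is free over $\Lin(x)$. Suppose that the first coordinate of $v'$ is free over $\Lin(x,y)$, and put $t=v^{-1}v'$. By Claim \ref{cl3}, $\eta_0(uv')=\eta_0(uv)\eta_0(t)$ and $\eta_0(v')=\eta_0(v)\eta_0(t)$. So $v$ and $v'$ give the same value. Any two choices can be compared with a third in this way, so $\eta$ is well defined. It is equivariant and definable over $A$, and $\pi\eta(u)=x$. Finally, if the first coordinate of $v$ is free over those of $u$ and $u'$, then
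$$\eta(uu')=\eta_0(uu'v)\eta_0(u'v)^{-1}\cdot\eta_0(u'v)\eta_0(v)^{-1}=\eta(u)\eta(u').$$

\textbf{The definite case.} For $x,y\in W^d$ with lifts $p,q\in P$, put $b(x,y)=pqp^{-1}q^{-1}\in Z$. This map is well defined, biadditive and $\Gamma$-invariant. Let $b_{ij}:W\times W\to Z$ be its restriction to the $i$-th and $j$-th coordinates. If $v\perp w$ and $v\neq0$, the reflection in $v$ shows that $b_{ij}(v/2,w)=b_{ij}(-v/2,w)$, so $b_{ij}(v,w)=1$.

Hence $b_{ij}(v,w)$ depends only on $[v,w]$. Indeed, suppose $[v,w]=[v',w']=t\neq0$. Comparing with a third pair if necessary, we may assume that $v,v'$ are linearly independent. Choose $w''\in W$ with $[v,w'']=[v',w'']=t$. Then $b_{ij}$ takes the same value at $(v,w)$, $(v,w'')$, $(v',w'')$ and $(v',w')$. Consequently $b(x,y)=\beta([x,y])$ for a homomorphism $\beta:(\Mat_d(K),+)\to Z$ definable over $A$.

Let $\iota$ be the central element of $\Gamma$ which acts as $-1$ on $W$. Put $\sigma(x)=p\,\iota(p)^{-1}$, where $\pi(p)=x/2$. As $\iota$ fixes $Z$, this does not depend on $p$. So $\sigma$ is an equivariant section of $\pi$, definable over $A$. We have $\sigma(x+y)=p\,\sigma(y)\,\iota(p)^{-1}$, and $\iota(p)^{-1}$ lifts $x/2$. Therefore
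$$\sigma(x)\sigma(y)=\sigma(x+y)\,b(x/2,y)=\sigma(x+y)\,\beta([x,y]/2).$$
Thus $\eta(x,m)=\sigma(x)\beta(m/2)$ is as required.
\end{proof}

\section{Interpretable groups and fields}\label{sec_gps}

\subsection{Bilinear and quadratic forms}
We keep the assumptions of Section \ref{sec_cent}.

\begin{definition}
A \emph{datum} $D=(H,d,\rho,\partial)$ consists of a group $H$ interpretable in $\K$, a natural number $d$, and homomorphisms $\rho:H\to\GL_d(K)$ and $\partial:\Z_d\to H$ definable in $\K$, such that
$$\rho(\partial m)=1\quad\text{and}\quad h\,\partial(m)\,h^{-1}=\partial\big(\rho(h)\,m\,\rho(h)^T\big)\qquad(m\in\Z_d,\ h\in H).$$
Letting $h$ act on $\U_d$ by $\rho(h)_*$, we put
$$G_A(D)=(\U_d\rtimes H)\big/\{m\cdot\partial(m)^{-1}:m\in\Z_d\}.$$
\end{definition}

The two conditions say that the set factored out is a subgroup centralised by $\U_d$ and normalised by $H$. So $G_A(D)$ is a group interpretable over $A$. Each of its elements is uniquely of the form $(x,m_x)h$, which identifies its universe with $W^d\times H$. In characteristic different from 2 we can use the lifts $(x,\frac12[x,x])$ instead, and the multiplication becomes \eqref{eq_law}.

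\begin{example}
If $\partial$ is trivial, then $G_A(D)=W^d\rtimes H$. If $d=2$, $H=(K,+)$, $\rho$ is trivial and $\partial(m)=m_{12}$, then $G_A(D)$ is the Heisenberg group on $W\times W\times K$. For $A=0$ these are the examples of \cite[Section 7]{Do}. The second one has no abelian normal subgroup with internal quotient, as shown there for algebraically closed and real closed fields. So the class 2 in Theorem \ref{thm_nil} cannot be lowered.
\end{example}

\begin{theorem}\label{thm_class}
Let $\omega$ be classical, in the generic or the definite case, and let $A$ be a finite-dimensional nondegenerate subspace.\\
(1) Every group interpretable over $A$ is isomorphic, definably over $A$, to $G_A(D)$ for some datum $D$.\\
(2) Let $D=(H,d,\rho,\partial)$ and $D'=(H',d',\rho',\partial')$ be data. The homomorphisms $G_A(D)\to G_A(D')$ definable over $A$ are exactly the maps $uh\mapsto\lambda_*(u)\alpha(h)$, where $\alpha:H\to H'$ is a homomorphism definable in $\K$, $\lambda$ is a $d'\times d$ matrix over $K$, and
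$$\lambda\rho(h)=\rho'(\alpha h)\lambda,\qquad\alpha(\partial m)=\partial'(\lambda m\lambda^T)\qquad(h\in H,\ m\in\Z_d).$$
The pair $(\alpha,\lambda)$ is determined by the homomorphism. In particular, the datum in (1) is unique up to isomorphism.
\end{theorem}
\begin{proof}
(1) Let $G$ be interpretable over $A$, and let $d,\pi,\rho,H,P,Z$ be as in Section \ref{sec_aff}. By Theorem \ref{thm_nil}(2), $\pi(P)$ contains all $\gamma y-y$. So $\pi(P)=W^d$ by Lemma \ref{lem_gen}. By Theorems \ref{thm_aff}(2) and \ref{thm_nil}(1), Proposition \ref{prop_univ} applies to $\pi|_P$. Let $\eta:\U_d\to P$ be the resulting homomorphism. Its restriction $\partial$ to $\Z_d$ takes values in $Z\leq H\cap\ker\rho$.

Let $h\in H$. The homomorphism $u\mapsto h\,\eta(\rho(h)_*^{-1}u)\,h^{-1}$ is equivariant because $\Gamma$ fixes $h$, and it lies over the identity of $W^d$ by \eqref{eq_conj}. By uniqueness it equals $\eta$. That is,
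$$h\,\eta(u)\,h^{-1}=\eta(\rho(h)_*u).$$
Identify $H$ with a group interpretable in $\K$ by Corollary \ref{cor_fix}(2). Then $D=(H,d,\rho|_H,\partial)$ is a datum, and $uh\mapsto\eta(u)h$ is a homomorphism $\U_d\rtimes H\to G$ definable over $A$. It is onto, because the fibres of $\pi$ are the left cosets of $H$. If $\eta(u)h=1$, then applying $\pi$ shows that $u\in\Z_d$, and then $h=\partial(u)^{-1}$. So we obtain an isomorphism $G_A(D)\to G$.

(2) A pair $(\alpha,\lambda)$ as in the statement clearly gives a homomorphism, from which it can be recovered. Conversely, let $\psi:G_A(D)\to G_A(D')$ be a homomorphism definable over $A$; it is $\Gamma$-equivariant. Let $\eta,\eta'$ be the natural maps from $\U_d,\U_{d'}$ to the two groups. On $G_A(D')$ put $\pi'((x,m)h)=x$ and $\rho'((x,m)h)=\rho'(h)$.

By Lemma \ref{lem_move}, $\Gamma$ fixes no nonzero vector of $W$. So $H$ and $H'$ are the groups of $\Gamma$-fixed points, and $\psi$ restricts to a homomorphism $\alpha:H\to H'$, which is definable in $\K$. By Lemma \ref{lem_inv}, $\rho'\psi\eta$ is trivial. Hence $\pi'\psi\eta$ is an equivariant homomorphism. It kills $\Z_d$, so it induces an equivariant additive map $W^d\to W^{d'}$.

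Each component $t:W\to W$ of this map is a scalar. Indeed, $t(w)$ is fixed by $\Gamma_{A+Kw}$, so $t(w)=c_ww$ for some $c_w\in K$, by Lemma \ref{lem_move}. Additivity gives $c_v=c_{v+w}=c_w$ for linearly independent $v,w$, so $c_w$ is constant on $W\setminus\{0\}$. Thus $\pi'\psi\eta(x,m)=\lambda x$ for a matrix $\lambda$.

Now $\chi(u)=\eta'(\lambda_*u)^{-1}\psi\eta(u)$ lies in $H'\cap\ker\rho'$, which centralises $\eta'(\U_{d'})$. So $\chi$ is an invariant homomorphism, and is trivial by Lemma \ref{lem_inv}. Hence $\psi\eta=\eta'\lambda_*$. Restricting this to $\Z_d$ gives the second identity. Applying $\pi'\psi$ to $h\eta(u)h^{-1}=\eta(\rho(h)_*u)$ gives the first.
\end{proof}

\begin{remark}
Every interpretable group is interpretable over some nondegenerate $A$. Passing to a nondegenerate $B\supseteq A$ replaces $H$ by the subgroup $(B\cap W)^d\times H$ of $G_A(D)$, with $\rho$ extended through the second coordinate, and leaves $d$ and $\partial$ unchanged. So Theorem \ref{thm_class} describes all interpretable groups and all definable homomorphisms between them.
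\end{remark}

\subsection{Alternating multilinear forms}
Let $\omega$ be a generic alternating $n$-linear form. For a finite-dimensional $B\leq V$, let $\M_B$ be obtained from $\M$ by replacing $\omega$ with the finitely many bilinear forms $\omega(b_1,\dots,b_{n-2},\cdot,\cdot)$, where the $b_i$ range over a basis of $B$.

\begin{theorem}\label{thm_multi}
Every group interpretable in $\M$ is definably isomorphic to a group with universe $W_1^d\times H_1$, where $W_1\leq V$ has finite codimension, $H_1$ is interpretable in $\K$, and both $W_1$ and the multiplication are definable in some $\M_B$.
\end{theorem}
\begin{proof}
Let $G$ be interpretable over a nondegenerate $A$, and use the notation of Section \ref{sec_aff}. The space $W=A^\perp$ has finite codimension, and we identify it with its image in $\bar V$. Since $\omega$ is alternating, $\Gamma$ is transitive on $W\setminus\{0\}$. So every vector of $W$ has the form $\gamma v-v$, and $W^d\subseteq\pi(P)$ by Theorem \ref{thm_nil}(2).

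Write $v e_i$ for the column with $v$ in place $i$ and zeros elsewhere. By transitivity and Theorem \ref{thm_aff}(2), there are maps $\sigma_i:W\to P$ with $\pi\sigma_i(v)=ve_i$ that are definable over $A$: put $\sigma_i(0)=1$, and let the rest of the graph be a single orbit. For $x\in W^d$ put $\sigma(x)=\sigma_1(x_1)\cdots\sigma_d(x_d)$.

Choose a nondegenerate $B\supseteq A$ with $B+W=V$. The functionals $\omega(b_1,\dots,b_{n-1},\cdot)$ with $b_i\in B$ separate the points of $B$. So some of them cut out in $W$ a complement $W_1$ to $W\cap B$. Then $V=W_1\oplus B$, and $W$, $W_1$ and this decomposition are definable in $\M_B$. Let
$$H_1=\{g\in G:\pi(g)\in(B/A)^d\}.$$
This is the group of $\Gamma_B$-fixed points, so we may identify it, definably over $B$, with a group interpretable in $\K$. It contains $Z$ and each $\sigma_i(W\cap B)$. Since $\pi(\sigma(x)g)=x+\pi(g)$, the map $(x,h)\mapsto\sigma(x)h$ is a definable bijection $W_1^d\times H_1\to G$.

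For $v,w\in W$ and $h\in H_1$ we have, using \eqref{eq_conj},
\begin{align*}
\sigma_i(v)\sigma_i(w)&=\sigma_i(v+w)\,z_1,\\
\sigma_j(w)\sigma_i(v)&=\sigma_i(v)\sigma_j(w)\,z_2,\\
h\,\sigma_i(v)&=\sigma(\rho(h)ve_i)\,z_3\,h,
\end{align*}
where $z_1,z_2,z_3\in Z$ are functions of $(v,w)$ or of $(h,v)$ that are definable over $B$. Each of these functions has at most two vector arguments. If $b$ is a basis of $B$, then $\inv(b,v,w)$ is definable in $\M_B$, again because $\omega$ is alternating. By Lemma \ref{lem_qe}, the functions $z_1,z_2,z_3$ are therefore definable in $\M_B$. So are $\rho|_{H_1}$ and the maps $\sigma_i:W\cap B\to H_1$.

As $Z$ is central in $P$, a fixed finite sequence of these three rules rewrites a product $\sigma(x)h\,\sigma(y)k$ as $\sigma(x')h'$, with $x'\in W^d$ and $h'\in H_1$. Write $x'=x''+y''$ with $x''\in W_1^d$ and $y''\in(W\cap B)^d$. The first two rules give $\sigma(x')=\sigma(x'')\sigma(y'')z$ with $z\in Z$, and $\sigma(y'')zh'\in H_1$. Every step is definable in $\M_B$.
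\end{proof}

\subsection{Consequences}
By Theorems \ref{thm_class} and \ref{thm_multi} we have:

\begin{corollary}
Suppose that $\omega$ is alternating or quadratic and that $\K$ eliminates imaginaries. Then every interpretable group is definably isomorphic to a definable one. This applies to $T_\infty$ and $T_\infty^{RCF}$.
\end{corollary}

The next statement holds for all the forms we consider.

\begin{corollary}
Every interpretable division ring, and every interpretable nonabelian definably simple group, is definably isomorphic to one interpretable in $\K$.
\end{corollary}
\begin{proof}
A nonabelian definably simple group $G$ has trivial centre, so it is not nilpotent. Hence $P=1$ in Theorem \ref{thm_nil}, and $G$ is internal.

For a division ring $R$ interpretable over $A$, apply Theorem \ref{thm_nil} to $G=R\rtimes R^*$. Suppose that $g\in P$ has linear part $a\neq1$. The commutator of $g$ with the translation by $c$ is the translation by $(a-1)c$. So the normal subgroup $P$ contains the translation by $a-1$, and its iterated commutators with $g$ are all nontrivial. This contradicts the nilpotency of $P$. Hence $P\leq R$, so $\Gamma$ fixes $R^*$ pointwise, and $R$ is internal.
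\end{proof}

Infinite fields interpretable in a pure algebraically closed field $K$ are definably isomorphic to $K$ \cite{Po}. Those interpretable in a pure real closed field $K$ are definably isomorphic to $K$ or $K(\sqrt{-1})$ \cite{OPP}. So the same holds for infinite fields interpretable in $T_\infty$ and $T_\infty^{RCF}$, respectively.

\section{Anisotropic forms}\label{sec_aniso}

For alternating forms we have assumed only nondegeneracy. For symmetric bilinear forms over a general field, some further assumption is necessary. We use the following special case of a theorem of Dittmann and Pop.

\begin{fact}\cite{DP}\label{fact_dp}
The field $\mathbb{Q}(t)$ is bi-interpretable, with parameters, with the ring $\mathbb{Z}$. Consequently, every computable relation on $\mathbb{Q}(t)$ is definable with parameters.
\end{fact}

\begin{proposition}
There are an infinite-dimensional space with a nondegenerate symmetric bilinear form over the pure field $\mathbb{Q}(t)$, and a group $G$ interpretable in it, with no definable subgroups $N_0\triangleleft N\triangleleft G$ such that $N_0$ and $G/N$ are internal and $N/N_0$ is solvable.
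\end{proposition}
\begin{proof}
Let $V$ have an orthogonal basis $(e_i)_{i\in\mathbb{N}}$ with
$$[e_i,e_i]=q_i=(t-i)(2t-2i-1).$$
Let $\nu_i$ be the order of vanishing at $t=i$, and write $v=\sum_jv_je_j$. We have $\nu_i(q_i)=1$, and $q_j(i)>0$ for $j\neq i$. So, expanded at $t=i$, the nonzero terms $v_j^2q_j$ with $j\neq i$ have even order and positive leading coefficient, while $v_i^2q_i$ is zero or has odd order. Hence $\nu_i([v,v])=\min_j\nu_i(v_j^2q_j)$, and
$$L_i:=\{v:\nu_i([v,v])=1\}=\{v:\nu_i(v_i)=0\text{ and }\nu_i(v_j)\geq1\text{ for all }j\neq i\}.$$
For $v,w\in L_i$, the value of $[v,w]/q_i$ at $t=i$ is $v_i(i)w_i(i)$. By Fact \ref{fact_dp}, the set $L_i$ and the relation ``$v_i(i)$ and $w_i(i)$ have the same sign'' on it are definable uniformly in $i$. For finite $I\subseteq\mathbb{N}$, the intersection $\bigcap_{i\in I}L_i$ contains $\sum_{i\in I}\big(\prod_{j\in I\setminus\{i\}}(t-j)\big)e_i$.

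Let $G=\bigoplus_{i\in\mathbb{N}}A_5$, and let $\tau$ be conjugation by a transposition on $A_5$. Code the elements $c$ of $G$ computably by scalars. Consider the pairs $(c,v)$ such that $v\in L_i$ whenever $c_i\neq1$. Let such a pair represent the element $g\in G$ obtained from $c$ by applying $\tau$ in those coordinates $i$ where $c_i\neq1$ and $v_i(i)<0$. Whether two pairs represent the same element is definable by the previous paragraph. Multiplication is definable as well, since any three elements have representatives with a common $v$. So $G$ is interpretable.

The reflection $r_i$ in $e_i$ is an automorphism of the structure which fixes the scalars. It acts on $G$ by $\tau$ in the $i$-th coordinate. Any finite set of parameters is fixed by almost all $r_i$, so every internal set is fixed pointwise by almost all $r_i$. If $N_0\triangleleft N\triangleleft G$, then $N=\bigoplus_{i\in I}A_5$ and $N_0=\bigoplus_{i\in J}A_5$ for some $J\subseteq I\subseteq\mathbb{N}$. If $N_0$ and $G/N$ are internal, then $J$ is finite and $I$ is cofinite. So $N/N_0$ is not solvable.
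\end{proof}

\begin{question}
Is there a normal form, as in Theorem \ref{thm_class}, for the groups interpretable with a generic symmetric $n$-linear form, in particular in characteristic $p$ with $0<p\leq n$?
\end{question}

\end{document}
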